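# Markov chain approximations of arbitrary order for one-dimensional sticky diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier, Li and Zhang approximated a one-dimensional sticky diffusion with smooth coefficients by a continuous-time Markov chain with error $O(h^2)$, where $h$ is the mesh. For every $p$ we construct a local chain, with nonnegative rates and a bounded number of states per grid cell, whose error at time $t$ is $O((h^2/t)^p)$. The coefficients and the payoff need only be bounded and measurable, the grid is arbitrary, and the constant does not depend on the stickiness. For continuous volatility, fourth order is reached by an explicit chain with three states per cell. We also prove that reversible chains, tested at all their states, cannot exceed order two.

## 1. Introduction

### Setting

Let $\mu,\sigma,k$ be bounded Borel functions on $[0,L]$, with $\inf\sigma^2>0$ and $k\ge0$, and let $\rho\in(0,\infty]$. Let $X$ be the diffusion on $[0,L)$, killed at $L$, with scale function and speed measure

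$$S(x)=\int_0^x e^{-\int_0^y2\mu/\sigma^2}\,dy,\qquad \nu(dx)=\frac{2\,dx}{\sigma^2(x)S'(x)}+\frac1\rho\,\delta_0(dx).$$

For $\rho<\infty$ this is the sticky diffusion

$$dX_t=1_{\{X_t>0\}}\big(\mu(X_t)dt+\sigma(X_t)dB_t\big)+\rho1_{\{X_t=0\}}dt,$$

and $\rho=\infty$ gives reflection. The quantity to be approximated is

$$P_tf(x)=\mathbb E_x\big[e^{-\int_0^tk(X_s)ds}f(X_t)\big].$$

Continuous-time Markov chains (CTMCs) may be killed, and all functions vanish at the cemetery. A grid $0=x_0<\dots<x_n=L$ has *nodes* $x_0,\dots,x_{n-1}$ and *cells* $I=(x_i,x_{i+1})$ of length $h_I$. Its mesh is $h=\max h_I$.

### Previous results

Meier, Li and Zhang [1, Theorems 4.1 and 4.2] construct a birth–death chain on the nodes with error at most $C_th^2$. They assume that $\mu\in C^3$, $\sigma^2\in C^4$, $k\in C^2$, and that $h/\min h_I$ is bounded. The payoff must be piecewise $C^2$, with any jump placed midway between grid points. The dependence of $C_t$ on $t$ and $\rho$ is not quantified.

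To my knowledge, two is the highest order proved for a CTMC approximation of these processes. The related results are as follows.

- Without stickiness, Zhang and Li prove order two for smooth coefficients [2] and, with special discretizations, for piecewise smooth ones [3]. They accelerate convergence by extrapolation, which uses signed combinations of chains. Albanese [4] gives kernel estimates of order at most two under Hölder assumptions.
- Bou-Rabee and Holmes-Cerfon [5] study a sticky random walk. Jiang and Holmes-Cerfon [6] prove weak order one in the time step for a sticky Euler scheme, which is order two in the spatial step.
- Anagnostakis, Lejay and Villemonais [7] treat general diffusions in a different metric, the pathwise Wasserstein distance, with rates below $1/2$ in the mesh.

### New results

Fix an integer $p\ge1$ and $T>0$. Except in Theorem 3 and its proof, constants $c,C>0$ depend only on $p,T,L$ and the bounds on $\mu,\sigma^2,\sigma^{-2},k$. They never depend on $\rho$ or on the grid.

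**Theorem 1.** There is an integer $K$, independent of $\rho$, $T$ and the grid, with the following property. For every grid there are

- a CTMC $Y$, with generator $Q$, whose states are the nodes and at most $2K$ further states per cell, and
- a probability kernel $\Gamma$ from these states to $[0,L)$,

such that for every node $x$, every bounded Borel $f$ and $h^2\le t\le T$,

$$\big|P_tf(x)-e^{tQ}\Gamma f(x)\big|\le C\Big(\frac{h^2}t\Big)^{p}\min\big\{\|f\|_\infty,\ t^{-1/2}\|f\|_{L^1(\nu)}\big\}.\tag{1}$$

The construction is local. Each transition stays within one closed cell, and $\Gamma$ averages $f$ over the one or two cells that meet the state.

For $p=1$ we have $K=0$, so $Y$ is a birth–death chain. For $p=2$ one can take $K=1$ if $\sigma$ is continuous and $h$ is below a threshold independent of $\rho$.

Thus the law $e^{tQ}\Gamma(x,\cdot)$ has error $C(h^2/t)^p$ in total variation, including the mass at the sticky point. Its density with respect to $\nu$ has uniform error $Ct^{-1/2}(h^2/t)^p$.

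For piecewise smooth payoffs the averaging can be removed, and the payoff is evaluated at the states as in [1].

**Corollary 2.** There is a CTMC $Z$ on at most $Cn$ points of $[0,L)$, including the nodes, with jumps of size at most $3h$, such that

$$|P_tf(x)-\mathbb E_xf(Z_t)|\le C(h^2/t)^p\big(\|f\|_\infty+\|f'\|_\infty+\|f^{(2p)}\|_\infty\big)$$

for every node $x$, all $h^2\le t\le T$, and every $f$ that is $C^{2p}$ on each cell. Derivatives are taken inside cells, so $f$ may jump at grid points.

For $p\ge2$ our chains are in general not reversible, and they are started at the nodes only. The next theorem shows that some departure of this kind from [1] is necessary.

**Theorem 3.** Take $\mu=k=0$, $\sigma=L=1$ and $\rho<\infty$, and fix $t>0$. There are $c>0$ and a set $\mathcal F$ of four functions in $C^\infty[0,1]$ such that, for every $N$, every reversible CTMC on $N$ points of $[0,1-N^{-2}]$ satisfies

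$$\max_{f\in\mathcal F}\ \max_{\text{states }x}|P_tf(x)-e^{tQ}f(x)|\ge cN^{-2}.$$

This covers all birth–death chains with positive rates, as well as reversible chains with long jumps.

### Method

At the nodes, the resolvent of $X$ satisfies an exact three-point equation. Truncating such equations is a classical idea of Tikhonov and Samarskii [8], but truncation does not by itself produce a Markov chain. We realize the equation to order $p$ in the Laplace variable by exponential stages, in the spirit of phase-type approximation [9]. The main point is that this can be done with nonnegative rates and a bounded number of stages (Proposition 5). The error analysis uses Combes–Thomas exponential weights and the contour-integral method familiar from parabolic finite elements [10].

The rates are defined through boundary value problems on single cells, which we take to be solved exactly. We do not try to minimize $K$ for general $p$.

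## 2. Construction of the chain

### 2.1 The exact nodal equation

The map $S$ is bi-Lipschitz, so in Sections 2–4 we work in natural scale. The interval becomes $[0,R)$, and

$$\nu=m\,dy+M\delta_0,\qquad 0<m_-\le m\le m_+,\qquad M=1/\rho.$$

The semigroup $P_t$ is self-adjoint on $L^2(\nu)$. For $z\notin(-\infty,0]$, its resolvent applied to $f$ is the function $u=u_z\in H^1(0,R)$ with $u(R)=0$ and

$$\int u'\psi'\,dy+\int(z+k)u\psi\,d\nu=\int f\psi\,d\nu\qquad(\psi\in H^1,\ \psi(R)=0).\tag{2}$$

Let $a$ be an endpoint of a cell $I$, and $a^*$ the other endpoint. Let $H_z^a$ solve

$$H''=(z+k)mH\ \text{ on }I,\qquad H(a)=1,\quad H(a^*)=0.$$

For $a<a^*$ put $\gamma(z)=-(H_z^a)'(a^*)=(H^{a^*}_z)'(a)$. The two expressions agree because the Wronskian is constant. We suppress $I$, and often $a$, from the notation.

Grid functions always vanish at $R$. Write $\nabla v$ for the increment of $v$ across a cell, and define

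$$A_I(v,\psi)=\gamma(z)\nabla v\nabla\psi+\sum_{a\in\partial I}v(a)\psi(a)\int_I(z+k)H_z^a\,m,$$

$$A(v,\psi)=\sum_IA_I(v,\psi)+M(z+k(0))v(0)\psi(0),$$

$$F(\psi)=\sum_I\sum_{a\in\partial I}\psi(a)\int_IfH_z^a\,m+Mf(0)\psi(0).$$

Test (2) with the function equal to $\sum_a\psi(a)H^a_z$ on each cell, and integrate by parts. Since $-(H^a_z)'(a)=\gamma(z)+\int_I(z+k)H^a_zm$ for $a<a^*$, and symmetrically at the other endpoint, we obtain

$$A(u,\psi)=F(\psi)\quad\text{for every grid function }\psi.\tag{3}$$

### 2.2 Cell data

*Cell data* for $I$ consist of a rate $\Lambda>0$, numbers $\gamma_0,\dots,\gamma_K\ge0$, and, for each endpoint $a$, bounded functions $b_0,\dots,b_K\ge0$ on $I$. Put

$$q_j=\int_Ib_jm,\qquad \kappa_j=\int_Ikb_jm,\qquad q_{K+1}=0,$$

$$w=\frac\Lambda{\Lambda+z},\qquad \hat\gamma(z)=\sum_{j=0}^K\gamma_jw^j,\qquad \hat H^a_z=\sum_{j=0}^Kb_jw^j.$$

The data have *order $p$* if the following hold for both endpoints.

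- **(A)** $r_j:=\Lambda(q_j-q_{j+1})-\gamma_j-\kappa_j\ge0$ for $1\le j\le K$.
- **(B)** $\hat\gamma(z)-\gamma(z)$ and $\hat H^a_z(y)-H^a_z(y)$ vanish to order $p$ at $z=0$, for every $y\in I$.
- **(C)** $c\le\Lambda h_I^2\le C$ and $q_0\ge ch_I$.

### 2.3 The chain

For each cell $I$ and each endpoint $a\ne R$, add states $(I,a,1),\dots,(I,a,K)$. Give the node $a$ the mass $M_a=\nu(\{a\})+\sum_Iq_0$, where the sum runs over the adjacent cells. The transitions are as follows, and a jump to $R$ means killing.

| From | To | Rate |
|---|---|---|
| $a$ | $a^*$ | $\gamma_0/M_a$ |
| $a$ | $(I,a,1)$ | $\Lambda q_1/M_a$ |
| $a$ | cemetery | $\big(k(a)\nu(\{a\})+\sum_I\kappa_0\big)/M_a$ |
| $(I,a,j)$ | $(I,a,j+1)$ | $\Lambda q_{j+1}/q_j$ |
| $(I,a,j)$ | $a^*$ | $\gamma_j/q_j$ |
| $(I,a,j)$ | $a$ | $r_j/q_j$ |
| $(I,a,j)$ | cemetery | $\kappa_j/q_j$ |

By (A) all rates are nonnegative, and each added state has total rate $\Lambda$. If $q_j=0$, then (A) forces $q_{j+1}=\gamma_j=\kappa_j=r_j=0$, and we omit that state. With $f_j=\int_Ifb_jm$, define

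$$\Gamma f(I,a,j)=\frac{f_j}{q_j},\qquad \Gamma f(a)=\frac{\nu(\{a\})f(a)+\sum_If_0}{M_a}.$$

Let $\hat A_I,\hat A,\hat F$ be the forms of §2.1 with $\hat\gamma,\hat H$ in place of $\gamma,H$.

**Lemma 4.** Let $z\notin(-\infty,0]$ and $(z-Q)U=\Gamma f$. Then $\hat A(U,\psi)=\hat F(\psi)$ for all grid functions $\psi$. If $\hat A$ is nondegenerate, then $z-Q$ is invertible.

*Proof.* Write $U_j=U(I,a,j)$. The equation at $(I,a,j)$ is

$$\Lambda q_jU_j=w\big(\Lambda q_{j+1}U_{j+1}+\gamma_jU(a^*)+r_jU(a)+f_j\big).\tag{4}$$

Hence $\Lambda q_1U_1=\sum_{j\ge1}w^j\big(\gamma_jU(a^*)+r_jU(a)+f_j\big)$. Summation by parts and $\Lambda(1-w)=zw$ give

$$\Lambda q_1-\sum_{j\ge1}r_jw^j=\sum_{j\ge1}(zq_j+\gamma_j+\kappa_j)w^j.\tag{5}$$

The contribution of $I$ to $M_a\big((z-Q)U-\Gamma f\big)(a)$ is

$$(zq_0+\kappa_0+\gamma_0+\Lambda q_1)U(a)-\gamma_0U(a^*)-\Lambda q_1U_1-f_0.$$

By (5) this equals

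$$\hat\gamma(z)\big(U(a)-U(a^*)\big)+U(a)\int_I(z+k)\hat H^a_zm-\int_If\hat H^a_zm.$$

The atom contributes $\nu(\{a\})\big((z+k(a))U(a)-f(a)\big)$. This proves the first claim.

If $\hat A$ is nondegenerate and $(z-Q)U=0$, then $U$ vanishes at the nodes, and hence everywhere by (4). ∎

## 3. Existence of cell data

Map $I$ affinely onto $(0,1)$, with $a\mapsto0$. This multiplies $z,k,\Lambda$ by $h_I^2$, multiplies $\gamma,\gamma_j,\kappa_j,r_j$ by $h_I$, and divides $q_j$ by $h_I$. The bounds on $m$ are unchanged and $k$ stays bounded. Throughout this section we work on this unit cell.

If $e(0)=e(1)=0$, then

$$|e(y)|\le2y(1-y)\|e'\|_\infty,\qquad \|e'\|_\infty\le\|e''\|_1.\tag{6}$$

If moreover $-e''+Ve=g$ with $\operatorname{Re}V\ge-1$ and $|V|\le C$, then Poincaré's inequality gives $\|e\|_2\le\|g\|_2$. Therefore

$$\|e'\|_\infty\le C\|g\|_2.\tag{7}$$

It follows that $z\mapsto H_z\in C^1[0,1]$ is holomorphic and uniformly bounded for $|z|\le z_0:=1/(2m_+)$.

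Comparison with constant potentials, and Green's identity applied to $\partial_zH_z$, give

$$c(1-y)\le H_0(y)\le1-y,\qquad c\le\gamma(0)\le1,\qquad-\gamma'(0)=\int H_0^aH_0^{a^*}m\ge c.\tag{8}$$

### 3.1 The cases $p=1$ and $p=2$

For $p=1$ we always take $K=0$, $\Lambda=1$, $\gamma_0=\gamma(0)$ and $b_0=H_0$. Conditions (A)–(C) are immediate.

For $p=2$ and continuous $\sigma$, take $K=1$ and

$$\Lambda=-\frac{\gamma(0)}{\gamma'(0)},\qquad\gamma_0=0,\quad\gamma_1=\gamma(0),\qquad b_1=-\Lambda\,\partial_zH_z|_{z=0},\quad b_0=H_0-b_1.$$

Condition (B) holds because $w=1-z/\Lambda+O(z^2)$. We have

$$b_1(y)=\Lambda\int G(y,y')H^a_0(y')m(y')\,dy',\qquad G(y,y')=\frac{H_0^{a^*}(y\wedge y')H_0^a(y\vee y')}{\gamma(0)}.$$

Since $H_0^a$ decreases and $H_0^{a^*}$ increases, $G(y,y')\le H_0^a(y)H_0^{a^*}(y')/\gamma(0)$. By (8), $0\le b_1\le H_0$.

As $h\to0$, uniformly over cells, the rescaled $k$ tends to zero and the rescaled $m$ approaches a constant $\bar m$. Hence

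$$\Lambda\bar m\to6,\qquad b_0\to(1-y)^3,\qquad q_1/\bar m\to\tfrac14,\qquad r_1\to\tfrac32-1>0.$$

So (A) and (C) hold for small $h$.

**Example.** For sticky Brownian motion on a uniform grid, this fourth-order chain is as follows. An interior node jumps to each of its two added states at rate $3/(2h^2)$. The sticky node jumps to its added state at rate $3\rho/(2h+\rho h^2)$. An added state moves on to the next node at rate $2/h^2$ and returns at rate $1/h^2$.

### 3.2 Every order

**Proposition 5.** For every $p\ge2$ there are cell data of order $p$. On the unit cell, $K$ and $\Lambda$ depend only on $p$ and the bounds on $m$ and $k$.

*Proof.* We first build data that satisfy (A) and nearly satisfy (B). We then correct them on a range of indices where all the inequalities have room to spare. Let $\Lambda$ be a large integer and $K=\Lambda^2$. Constants in this proof do not depend on $\Lambda$.

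**Step 1: preliminary data.** Define $\beta_j$ by

$$\beta_0''=\Lambda m\beta_0,\qquad\beta_0(0)=1,\quad\beta_0(1)=0,$$

$$-\beta_j''+\Lambda m\beta_j=(\Lambda-k)m\beta_{j-1},\qquad\beta_j(0)=\beta_j(1)=0\quad(j\ge1).\tag{9}$$

For $\Lambda>\sup k$, the maximum principle gives $\beta_j\ge0$. The function $\beta_0$ is convex and decreasing. Moreover, $|\beta_0'(0)|$ is the minimum of $\int(v'^2+\Lambda mv^2)$ over functions with the boundary values of $\beta_0$. Taking $v=(1-\sqrt\Lambda y)^+$ gives

$$\|\beta_0'\|_\infty\le C\sqrt\Lambda.\tag{10}$$

Set

$$b_0=\beta_0^2,\qquad b_1=\beta_0-\beta_0^2,\qquad b_j=\beta_{j-1}\quad(2\le j\le K),\qquad\gamma_j=-\beta_j'(1).$$

All these are nonnegative, and $q_0\ge c\Lambda^{-1/2}$ by (10).

Integrating (9) shows that $r_j=\beta_j'(0)\ge0$ for $2\le j<K$, that $r_K\ge\beta_K'(0)\ge0$, and that

$$r_1=\beta_1'(0)-\int(\Lambda-k)\beta_0^2m.$$

Multiplying (9) for $j=1$ by $\beta_0$ and integrating by parts shows that $r_1=0$. So (A) holds.

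**Step 2: approximate matching.** Let $(\lambda_i,\varphi_i)$ be the Dirichlet eigenpairs of $-m^{-1}\partial^2$, normalized in $L^2(m)$, with $\varphi_1>0$. By the min–max principle,

$$\pi^2i^2/m_+\le\lambda_i\le\pi^2i^2/m_-.$$

Equation (9) gives $\|\beta_j\|_{L^2(m)}\le C(1+\lambda_1/\Lambda)^{-j}$, and therefore

$$\|\beta_j''\|_1\le C\Lambda(1+\lambda_1/\Lambda)^{-j}.$$

For $|z|\le z_0$ we have $|w|/(1+\lambda_1/\Lambda)\le e^{-c/\Lambda}$. Thus $B=\sum_{j\ge0}\beta_jw^j$ converges. By (6), its terms with $j\ge K$ have total $C^1$ norm at most $C\Lambda^2e^{-c\Lambda}$.

Summing (9) gives

$$B''=w(z+k)mB,\qquad B(0)=1,\quad B(1)=0.$$

By the Wronskian identity, $-B'(1)$ does not depend on which endpoint of the cell was mapped to $0$. Hence neither do the $\gamma_j$.

Since $|1-w|\le C/\Lambda$, (7) gives $\|(B-H_z)'\|_\infty\le C/\Lambda$. Up to the tail just estimated,

$$\hat\gamma=-B'(1),\qquad \hat H_z=B+(1-w)(\beta_0^2-B).$$

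The function $\beta_0^2-B$ vanishes at both endpoints. So (6) and (10) yield, for $|z|\le z_0$,

$$|\hat H_z(y)-H_z(y)|\le C\Lambda^{-1/2}y(1-y),\qquad|\hat\gamma(z)-\gamma(z)|\le C\Lambda^{-1/2}.\tag{11}$$

By Cauchy's estimates, the same bounds hold for the first $p$ Taylor coefficients at $z=0$.

**Step 3: a lower bound.** We claim that there is an integer $\tau\ge1$, depending only on the bounds on $m$, such that for large $\Lambda$

$$\beta_j(y)\ge c\Lambda^{-1}y(1-y)\qquad\text{for }\tau\Lambda\le j\le(\tau+1)\Lambda.\tag{12}$$

We first bound the spectral gap. Let $\xi$ be the interior zero of $\varphi_2$. Reflecting if necessary, assume $\xi\le1/2$ and $\varphi_2>0$ on $(0,\xi)$. Concavity gives $\varphi_1\le2\varphi_1(\xi)$ and $\varphi_2\le|\varphi_2'(\xi)|$ on $(0,\xi)$. Green's identity

$$(\lambda_2-\lambda_1)\int_0^\xi\varphi_1\varphi_2m=\varphi_1(\xi)|\varphi_2'(\xi)|$$

then gives $\lambda_2-\lambda_1\ge1/m_+$. With the eigenvalue bounds, $\lambda_i-\lambda_1\ge ci^2$ for all $i\ge2$.

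Next, $\int\beta_0\varphi_im=\varphi_i'(0)/(\Lambda+\lambda_i)$. The maximum principle in (9) therefore gives

$$\beta_j(y)\ge\Big(1-\frac{\sup k}\Lambda\Big)^j\frac1\Lambda\sum_{i\ge1}\Big(1+\frac{\lambda_i}\Lambda\Big)^{-j-1}\varphi_i'(0)\varphi_i(y).$$

By (6), $|\varphi_i'(0)\varphi_i(y)|\le Ci^4y(1-y)$. By concavity and normalization, $\varphi_1'(0)\varphi_1(y)\ge cy(1-y)$. For $j\ge\tau\Lambda$ and $i\ge2$, Bernoulli's inequality gives

$$\Big(\frac{1+\lambda_i/\Lambda}{1+\lambda_1/\Lambda}\Big)^{j+1}\ge\Big(1+\frac{ci^2}\Lambda\Big)^{\tau\Lambda}\ge(1+ci^2)^\tau.$$

Since $\sum_{i\ge2}i^4(1+ci^2)^{-\tau}\to0$ as $\tau\to\infty$, we can fix $\tau$ so that the eigenfunction series is at least half its first term. For $j\le(\tau+1)\Lambda$, the factors $(1-\sup k/\Lambda)^j$ and $(1+\lambda_1/\Lambda)^{-j-1}$ are bounded below. This proves (12).

Letting $y\to1$ and $y\to0$ in (12), we obtain

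$$\gamma_j\ge c/\Lambda,\qquad r_j\ge c/\Lambda\qquad\text{for }\tau\Lambda\le j\le(\tau+1)\Lambda.\tag{13}$$

**Step 4: correction.** Let $\chi(t)=(t-\tau)^+(\tau+1-t)^+$. For a real polynomial $P$ of degree less than $p$, put

$$d_j[P]=\Lambda^{-1}\chi(j/\Lambda)P(j/\Lambda).$$

As $\Lambda\to\infty$, $\sum_jd_j[P]w^j\to\int\chi(t)P(t)e^{-zt}dt$ uniformly for $|z|\le z_0$. The linear map from $P$ to the first $p$ Taylor coefficients of this limit is invertible, because the Gram matrix $(\int\chi(t)t^{i+i'}dt)_{0\le i,i'<p}$ is positive definite. So for large $\Lambda$ the corresponding map for the sum has a uniformly bounded inverse.

By (11), there are polynomials $P_y$ and $P_*$ such that the replacements

$$b_j(y)\to b_j(y)+d_j[P_y],\qquad\gamma_j\to\gamma_j+d_j[P_*]$$

make (B) hold exactly. The coefficients of $P_y$ are continuous in $y$ and are $O(\Lambda^{-1/2}y(1-y))$. Those of $P_*$ are $O(\Lambda^{-1/2})$ and are the same for both endpoints.

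Only $b_j$ and $\gamma_j$ with $\tau\Lambda<j<(\tau+1)\Lambda$ change. They change by $O(\Lambda^{-3/2}y(1-y))$ and $O(\Lambda^{-3/2})$ respectively.

Since $\chi$ is Lipschitz, $\Lambda|d_j[P_y]-d_{j+1}[P_y]|\le C\Lambda^{-3/2}$. So $r_j$ changes by $O(\Lambda^{-3/2})$, and only for $\tau\Lambda\le j<(\tau+1)\Lambda$.

By (12) and (13), all $b_j,\gamma_j,r_j$ remain nonnegative when $\Lambda$ is large. Fix such a $\Lambda$. Then (A) and (B) hold, and (C) holds because $b_0$ is unchanged. ∎

## 4. Proof of Theorem 1

We use the data of Section 3, scaled back to the cells of $[0,R]$.

### 4.1 Consistency

**Lemma 6.** Let $|\arg z|\le3\pi/4$ and $s=|z|h_I^2$. Then

$$|\hat H_z|+h_I|\hat\gamma(z)|\le C,\qquad|\hat H_z-H_z|+h_I|\hat\gamma(z)-\gamma(z)|\le Cs^p.\tag{14}$$

There is also a constant $s_0\in(0,1]$ such that, for $s\le s_0$,

$$|H_z-H_0|+h_I|\gamma(z)-\gamma(0)|\le Cs.\tag{15}$$

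*Proof.* Work on the unit cell, where $s=|z|$. By (B), $\sum b_j=H_0\le1$ and $\sum\gamma_j=\gamma(0)\le1$. In the sector, $|w|\le\sqrt2$. This gives the first bound.

On a fixed disc $|z|\le s_0$, all four functions are holomorphic and uniformly bounded. The Schwarz lemma and (B) give (15), and the second bound in (14) for $s\le s_0$.

For $|z|\ge s_0$, write $H_z=1-y+e$. Then $e$ has zero boundary values and

$$(z+k-m^{-1}\partial^2)e=-(z+k)(1-y).$$

The spectral theorem gives $\|e\|_{L^2(m)}\le C$, so $\|H_z''\|_1\le C|z|$. By (6), $|H_z|+|\gamma(z)|\le C|z|\le C|z|^p$. ∎

### 4.2 Stability

Put $\omega=|z|^{1/2}$ and

$$|v|_I^2=\sum_{a\in\partial I}|v(a)|^2,\qquad\|v\|_I^2=\frac{|\nabla v|^2}{h_I}+\omega^2h_I|v|_I^2,\qquad\|v\|^2=\sum_I\|v\|_I^2.$$

If $|z|\ge1/(2T)$, then $k\le C|z|$. For such $z$ with $|\arg z|\le 3\pi/4$, Lemma 6 gives $|\hat A_I(v,\bar v)|\le C\|v\|_I^2$. If also $s\le s_0$, then both $A_I(v,\bar v)$ and $\hat A_I(v,\bar v)$ equal

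$$\gamma(0)|\nabla v|^2+\sum_a|v(a)|^2\int_I(z+k)H_0^am+O\big(s\|v\|_I^2\big).\tag{16}$$

By (8), $\gamma(0)\asymp1/h_I$ and $\int_IH_0^am\asymp h_I$.

**Lemma 7.** There is a constant $\theta\in(0,\pi/4)$ such that $|\hat A(v,\bar v)|\ge c\|v\|^2$ for all $z$ in

$$\Sigma=\{|z|\ge1/T,\ |\arg z|\le\pi/2+\theta\}.$$

*Proof.* By conjugation we may assume $\operatorname{Im}z\ge0$. Suppose first that $\operatorname{Re}z\ge0$, so that $|w|\le1$. Write $\mathfrak a=\hat A_I(v,\bar v)$. Using (5) at $z$ and at $0$, we get $\mathfrak a=z\sum_aq_0|v(a)|^2+\mathfrak b$, where

$$\mathfrak b=\sum_a|v(a)|^2\Big[\gamma(0)+\sum_{j\ge0}\kappa_j+\sum_{j\ge1}r_j(1-w^j)\Big]-2\hat\gamma(z)\operatorname{Re}\big(v(a)\overline{v(a^*)}\big).$$

Hence

$$\operatorname{Re}\mathfrak b\ge(1-|w|)\sum_{j\ge1}\gamma_j\,|v|_I^2\ge0,\qquad|\mathfrak b|\le C|v|_I^2/h_I.\tag{17}$$

In particular $\operatorname{Re}\mathfrak a\ge0$.

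*Small cells.* By (16), we can fix $\varepsilon>0$ such that $\operatorname{Re}\mathfrak a+\operatorname{Im}\mathfrak a\ge c\|v\|_I^2$ whenever $s\le\varepsilon$. Since $\operatorname{Re}\mathfrak a\ge0$, for every $\alpha\in(0,1]$ we then have

$$\operatorname{Re}\mathfrak a+\alpha\operatorname{Im}\mathfrak a\ge c\alpha\|v\|_I^2.\tag{18}$$

For $p=1$, formula (16) holds for $\hat A_I$ with no error term and for all $s$, so (18) holds for every cell.

*Large cells.* Let $p\ge2$ and $s>\varepsilon$. By (C), $|w|\le1-c$. By (B) and (8),

$$K\sum_{j\ge1}\gamma_j\ge\sum_jj\gamma_j=-\Lambda\gamma'(0)\ge c/h_I.$$

So (17) and (C) give

$$\operatorname{Re}\mathfrak a+\alpha\operatorname{Im}\mathfrak a\ge c\alpha\omega^2h_I|v|_I^2+(c-C\alpha)|v|_I^2/h_I.$$

Fix $\alpha$ small. Then (18) holds for every cell.

*Enlarging the sector.* The quantity $\mathfrak a$ is holomorphic in $z$, and it is bounded by $C\|v\|_I^2$ on the disc with centre $i\omega^2$ and radius $\omega^2/2$. By Cauchy's estimate, rotating $z=i\omega^2$ through an angle at most $\theta$ changes $\mathfrak a$ by at most $C\theta\|v\|_I^2$. For small $\theta$, (18) therefore persists on $\Sigma\cap\{\operatorname{Im}z\ge0\}$, with a smaller constant.

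If also $\tan\theta\le\alpha$, the atom contributes a nonnegative amount to $\operatorname{Re}\hat A+\alpha\operatorname{Im}\hat A$. Summing over the cells finishes the proof. ∎

**Lemma 8.** On any grid, let $\mathcal A(v,\psi)=\sum_I\gamma_I\nabla v\nabla\psi+\sum_yd_yv(y)\psi(y)$ have complex coefficients. Suppose that $|\gamma_I|\le C/h_I$ and $|\mathcal A(v,\bar v)|\ge c\|v\|^2$ for all $v$. For a node $x$, define $g$ by $\mathcal A(g,\psi)=\psi(x)$ for all $\psi$. Then

$$\max|g|\le\frac C\omega,\qquad\sum_I\big(|\nabla g|+\omega h_I|g|_I\big)\le\frac{C(1+\omega h)}\omega.\tag{19}$$

*Proof.* Let $D(y)$ be the sum of $\min(1,\omega h_I)$ over the cells between $x$ and $y$. Put $v=e^{\delta D}g$, where $\delta\in(0,1]$. Then

$$\mathcal A(e^{-\delta D}v,e^{\delta D}\bar v)=\overline{v(x)}.$$

On a cell, put $\zeta=\delta|\nabla D|\le\delta\min(1,\omega h_I)$. The contributions of this cell to the left side and to $\mathcal A(v,\bar v)$ differ by at most

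$$2|\gamma_I|\Big((\cosh\zeta-1)|v(a)v(a^*)|+\sinh\zeta\,\big|\operatorname{Im}\big(v(a)\overline{v(a^*)}\big)\big|\Big)\le C\delta\|v\|_I^2.$$

Here we used $|\operatorname{Im}(v(a)\overline{v(a^*)})|\le|v(a)||\nabla v|$. For a small fixed $\delta$ it follows that $\|v\|^2\le C|v(x)|$.

Since $v(R)=0$, we also have $\max|v|^2\le\sqrt2\sum_I|\nabla v||v|_I\le\|v\|^2/\omega$. Therefore $\max|v|\le C/\omega$ and $\|v\|^2\le C/\omega$. This proves the first bound.

Let $D_I$ be the smaller endpoint value of $D$ on $I$. Then

$$|\nabla g|+\omega h_I|g|_I\le Ce^{-\delta D_I}h_I^{1/2}\|v\|_I,$$

$$\sum_Ih_Ie^{-2\delta D_I}\le\frac{1+\omega h}\omega\sum_I\min(1,\omega h_I)e^{-2\delta D_I}\le\frac{C(1+\omega h)}\omega.$$

The Cauchy–Schwarz inequality gives the second bound. ∎

Put $N_z=\min\{\|f\|_\infty,\ \omega\|f\|_{L^1(\nu)}\}$.

**Lemma 9.** For $z\in\Sigma$, the solution of (2) satisfies $\omega\|u\|_\infty+\|u'\|_\infty\le CN_z/\omega$.

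*Proof.* Given $x\in[0,R)$, take an auxiliary grid containing $x$ on which every $\omega h_I$ is small. By (16),

$$\operatorname{Re}\big(e^{-i\arg z/2}A(v,\bar v)\big)\ge c\|v\|^2.$$

So Lemma 8 applies to $A$, and (3) gives $u(x)=F(g)$.

Take $\psi(y)=1-y/R$ in $A(g,\psi)=\psi(x)$. By (15) and (19), the cell terms sum to $O(1)$. Since $|z+k(0)|\ge\omega^2/\sqrt2$, we get $M|g(0)|\le C/\omega^2$, uniformly in $M$. Consequently

$$|u(x)|\le C\sum_I|g|_I\int_I|f|m+M|g(0)||f(0)|\le CN_z/\omega^2.$$

On any interval $J\subset[0,R]$ of length $R/(\omega\sqrt T)$, the equation $u''=((z+k)u-f)m$ gives

$$\sup_J|u'|\le\frac{2\|u\|_\infty}{|J|}+\int_J|u''|\le C\omega\|u\|_\infty+\int_J|f|m\le CN_z/\omega.\qquad∎$$

### 4.3 Conclusion

Let $z\in\Sigma$. By Lemmas 4 and 7, $U_z=(z-Q)^{-1}\Gamma f$ exists. Let $g$ be the function given by Lemma 8 for $\hat A$ and the node $x$. The form $\hat A$ is symmetric, so (3) and Lemma 4 give

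$$U_z(x)-u_z(x)=\hat A(U_z-u_z,g)=(\hat F-F)(g)+(A-\hat A)(u_z,g).$$

The terms containing $M$ cancel. By (14), the right side is bounded in modulus by

$$C(\omega h)^{2p}\sum_I\Big(|g|_I\int_I|f|m+\|u_z'\|_\infty|\nabla g|+\omega^2h_I\|u_z\|_\infty|g|_I\Big).$$

Lemmas 8 and 9 now yield

$$|U_z(x)-u_z(x)|\le C(\omega h)^{2p}(1+\omega h)\,N_z/\omega^2.\tag{20}$$

For $t\le T$, let $\mathcal C$ be the boundary of $\{|z|\ge1/t,\ |\arg z|\le\pi/2+\theta\}\subset\Sigma$, oriented upwards. The spectra of both generators lie to its left, so

$$e^{tQ}\Gamma f(x)-P_tf(x)=\frac1{2\pi i}\int_{\mathcal C}e^{zt}\big(U_z(x)-u_z(x)\big)\,dz.$$

The formula holds pointwise, since $P_tf$ is continuous and the integral of $e^{zt}u_z$ converges uniformly by Lemma 9.

Insert (20) and rescale $z$ by $1/t$. The factor $e^{zt}$ decays exponentially along the rays, so the integral is at most

$$C\Big(\frac{h^2}t\Big)^p\Big(1+\frac h{\sqrt t}\Big)\min\{\|f\|_\infty,\ t^{-1/2}\|f\|_{L^1(\nu)}\}.$$

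The change to natural scale altered $h$ only by a bounded factor, so $h/\sqrt t\le C$. This proves (1). The other assertions of Theorem 1 follow from §2.3 and Section 3. ∎

## 5. Proof of Corollary 2

Return to the original coordinate. For each state, the measure given by $\Gamma$ has at most two absolutely continuous pieces, each carried by one cell. For the node $0$ it may also have an atom at $0$.

Replace each nonzero absolutely continuous piece by its $p$-point Gauss quadrature rule. This rule has positive weights, has its points inside the cell, and is exact for polynomials of degree below $2p$. Move the quadrature points within their cells, by at most $h^{2p}$, so that they are all distinct across all states. By Taylor's theorem, the resulting probability kernel $\tilde\Gamma$ satisfies

$$\|\tilde\Gamma f-\Gamma f\|_\infty\le Ch^{2p}\big(\|f'\|_\infty+\|f^{(2p)}\|_\infty\big).$$

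Start with $Y_0=Z_0=x$. Redraw $Z$ from $\tilde\Gamma(Y,\cdot)$ after each jump of $Y$, and at each ring of an independent Poisson clock of rate $h^{-2}$. Kill $Z$ when $Y$ is killed.

The pair $(Y,Z)$ is a CTMC, and $Z$ determines $Y$. So $Z$ is itself a CTMC, on at most $Cn$ points and with jumps of size at most $3h$.

Given that the clock has rung by time $t$, the conditional law of $Z_t$ given $Y_t$ is $\tilde\Gamma(Y_t,\cdot)$. Hence

$$|\mathbb E_xf(Z_t)-e^{tQ}\tilde\Gamma f(x)|\le2e^{-t/h^2}\|f\|_\infty\le C(h^2/t)^p\|f\|_\infty.$$

Since $t\le T$, Theorem 1 completes the proof. ∎

## 6. Proof of Theorem 3

Constants now depend only on $t$ and $\rho$. The idea is that the chain rule, which is exact for the diffusion's Dirichlet form, must fail by at least $cN^{-2}$ on $N$ states.

**Test functions.** The first two eigenfunctions of $X$ are $\phi_i(x)=\sin(\xi_i(1-x))$, where

$$\xi_i\tan\xi_i=2\rho,\qquad \xi_1\in(0,\pi/2),\quad \xi_2\in(\pi,3\pi/2).$$

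Put $\lambda_i=\xi_i^2/2$, $\vartheta_i=e^{-\lambda_it}$ and $\phi=\phi_1$. Then $c(1-x)\le\phi\le\sin\xi_1<1$. Also $\phi_2=\Phi(\phi)$, where

$$\Phi(y)=\sin\big((\xi_2/\xi_1)\arcsin y\big)$$

is analytic on $(-1,1)$ and is not affine. Define

$$\Psi(y)=\int_0^y\Phi'^2,\qquad\eta=\lambda_1\Psi(\phi)-\lambda_2\phi_2^2/\phi.$$

The function $\eta$ is smooth on $[0,1]$ and vanishes at $1$. Moreover

$$\int\phi\eta\,d\nu=\int\phi'\,(\Psi(\phi))'\,dx-\int(\phi_2')^2dx=0.$$

Since $\vartheta_1$ is a simple isolated eigenvalue of $P_t$, there is $f_*\in L^2(\nu)$ with $(P_t-\vartheta_1)f_*=\eta$. Functions in the range of $P_t$ are smooth and vanish at $1$, so the same is true of $f_*=(P_tf_*-\eta)/\vartheta_1$. Thus

$$|f_*|+|\phi_2|+P_t1\le C\phi.$$

Take $\mathcal F=\{1,\phi_1,\phi_2,f_*\}$.

**Approximate eigenvectors.** Let $\hat P=e^{tQ}$, and let $\epsilon$ be the maximal error in the theorem. We may assume $\epsilon\le\epsilon_0N^{-2}$ for a small constant $\epsilon_0$. Then $\epsilon\le C\epsilon_0\phi$ at every state, and so $\hat P1\le C\phi$.

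Let $\pi$ be a reversing measure, normalized by $\pi(\phi)=1$. Then $\|\phi\|_{L^2(\pi)}\le1$, and

$$\vartheta_1/2\le\pi(\hat P\phi)=\pi(\phi\,\hat P1)\le C\pi(\phi^2).$$

So $\pi(\phi^2)\ge2y_0$ for a constant $y_0\in(0,1/2]$. Since $\phi\le1$, it follows that $\pi(\phi1_{\{\phi>y_0\}})\ge y_0$.

Put $v_i=\vartheta_i^{-2}\hat P^2\phi_i$ and $v=v_1$. Then $|v_i-\phi_i|\le C\epsilon$. For small $\epsilon_0$ we have $\phi/2\le v\le2\phi$, and $v$ is bounded away from $1$.

The function $G_i(y)=(y+\lambda_i)e^{ty}/(e^{ty}-\vartheta_i)$ is bounded on $(-\infty,0]$, and

$$(Q+\lambda_i)\hat P^2\phi_i=G_i(Q)\hat P(\hat P-\vartheta_i)\phi_i.$$

Since $|\hat P(\hat P-\vartheta_i)\phi_i|\le C\epsilon\phi$, the spectral theorem gives

$$\|(Q+\lambda_i)v_i\|_{L^2(\pi)}\le C\epsilon.\tag{21}$$

**Upper bound on the defect.** Write the Dirichlet form of the chain as

$$\mathcal E(f,g)=-\pi(fQg)=\sum_eC_e\nabla_ef\,\nabla_eg,\qquad C_e\ge0,$$

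where the edges $e$ include those leading to the cemetery. Define

$$\mathcal D=\mathcal E(v,\Psi(v))-\mathcal E(\Phi(v),\Phi(v)).$$

By (21) and the nonnegativity of $\mathcal E$,

$$\mathcal E(v,\Psi(v))=\lambda_1\pi(\phi\Psi(\phi))+O(\epsilon),$$

$$\mathcal E(\Phi(v),\Phi(v))\ge\mathcal E(2\Phi(v)-v_2,v_2)=\lambda_2\pi(\phi_2^2)+O(\epsilon).$$

Reversibility gives

$$\pi(\phi\eta)=\pi\big(\phi\,(P_t-\hat P)f_*\big)+\pi\big(f_*(\hat P-\vartheta_1)\phi\big)=O(\epsilon).$$

Therefore $\mathcal D\le C\epsilon$.

**Lower bound on the defect.** Fix an interval $J_0\subset[y_0/4,y_0/2]$ on which $|\Phi''|\ge c$. The values of $v$ cut $J_0$ into at most $N+1$ intervals $J$.

Consider an edge on which $v$ takes the values $y_1<y_2$. Its contribution to $\mathcal D$ is

$$C_e\Big[(y_2-y_1)\int_{y_1}^{y_2}\Phi'^2-\Big(\int_{y_1}^{y_2}\Phi'\Big)^2\Big]=C_e(y_2-y_1)\min_{d\in\mathbb R}\int_{y_1}^{y_2}(\Phi'-d)^2.$$

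This is at least $c\,C_e(y_2-y_1)\sum_{J\subset[y_1,y_2]}|J|^3$.

For $y$ interior to $J$, the sum of $C_e(y_2-y_1)$ over the edges spanning $J$ equals $\mathcal E(v,1_{\{v>y\}})$. Since $1_{\{v>y\}}\le C\phi$, (21) gives

$$\mathcal E(v,1_{\{v>y\}})\ge\lambda_1\pi(v1_{\{v>y\}})-C\epsilon\ge\lambda_1y_0/2-C\epsilon\ge c.$$

Hence

$$\mathcal D\ge c\sum_J|J|^3\ge c|J_0|^3/(N+1)^2.$$

Together with $\mathcal D\le C\epsilon$, this gives $\epsilon\ge cN^{-2}$. ∎
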